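\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\MV}{\mathsf{V}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{On the deformation of inversive distance circle packings on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Bowers--Stephenson uniqueness conjecture in spherical background geometry, without any convexity assumption. We prove that it holds for fine uniform packings. We also show that a packing in which no disk is covered by the others has at most one nontrivial infinitesimal deformation, and none if the centers are within $\pi/4$ of the adjacent radical centers. On the other hand, uniqueness fails for some arbitrarily fine packings, and $N$ disks can realize the same inversive distances in $N/3$ different ways. Finally, we answer a question of Ge and Jiang: in hyperbolic background geometry, the space of inversive distance circle packing metrics is always nonempty and contractible.
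\end{abstract}

\section{Introduction}

\subsection{Background}
Bowers and Stephenson \cite{BS} generalized the circle patterns of Andreev and Thurston by allowing adjacent circles to be disjoint, their relative position being prescribed by the inversive distance $I$. They conjectured that such packings are rigid. For $I\ge0$ in Euclidean and hyperbolic background geometry, Guo \cite{Guo} proved the local statement and Luo \cite{Luo} the global one. Ge and Jiang \cite{GJ1,GJ2} then showed that the combinatorial Ricci flow of Chow and Luo \cite{CL}, extended through degenerate triangles, finds the packing whenever it exists. All of these results come from the convexity of the combinatorial Ricci potential.

In spherical background geometry the potential is not convex, and the conjecture is false: Ma and Schlenker \cite{MS} found two inequivalent packings of the octahedron with the same inversive distances. The positive results known to us are of three kinds.
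\begin{itemize}
\item Some packings can be projected to planar ones and treated by \cite{Guo,Luo}.
\item Generic configurations are infinitesimally rigid \cite{BBP2}.
\item \emph{Convex} packings are globally rigid under suitable conditions, by Bowers--Bowers--Pratt \cite{BBP1} and Bowers--Bowers--Lutz \cite{BBL}.
\end{itemize}
Convexity is a Delaunay condition at every edge. A packing obtained from a given mesh, which is the situation that motivated \cite{BS}, need not satisfy it, however fine the mesh is. In this paper we study what remains of the conjecture when convexity is dropped.

\subsection{Inversive distance circle packings on the sphere}
Let $\T=\{V,E,F\}$ be an oriented simplicial triangulation of the sphere, with $N$ vertices. A \emph{packing} of $\T$ is a family of closed disks $D_i\subset\Sp$, $i\in V$, with centers $c_i$ and radii $r_i\in(0,\frac\pi2)$, such that the shortest arcs $c_ic_j$, $\{ij\}\in E$, form a positively oriented geodesic triangulation of $\Sp$ of type $\T$. If $l_{ij}$ is the distance from $c_i$ to $c_j$, the inversive distance is
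\[
I_{ij}=\frac{\cos r_i\cos r_j-\cos l_{ij}}{\sin r_i\sin r_j}.
\]
Two packings are \emph{equivalent} if a M\"obius transformation maps each disk of the first to the corresponding disk of the second. An \emph{infinitesimal deformation} is a first order motion of the disks which preserves $I_{ij}$ for every edge. It is \emph{trivial} if it comes from the M\"obius group. The \emph{radical center} of a face $\{ijk\}$ is the point $n\in\Sp$ at which $n\cdot c_m/\cos r_m$ takes the same positive value for $m=i,j,k$. For equal radii it is the circumcenter.

\begin{definition}
A packing is \emph{$(\delta,\varepsilon)$-uniform} if $I\ge0$ on all edges, all edges have length at most $\varepsilon$, all radii are at least $\delta\varepsilon$, and all inner angles of the triangles are at least $\delta$.
\end{definition}

Small equal disks at the vertices of a quasi-uniform mesh give such a packing, whether or not the mesh is Delaunay.

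\subsection{Our main results}
The first theorem says that the conjecture is true on the sphere for fine uniform packings.

\begin{theorem}[Global rigidity]\label{thm-global}
For each $\delta>0$ there is $\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$, then two $(\delta,\varepsilon)$-uniform packings of the same triangulation with the same inversive distances are equivalent.
\end{theorem}

The second theorem needs no bound on the angles, the valences or the inversive distances.

\begin{theorem}[Infinitesimal deformations]\label{thm-local}
Consider a packing in which no disk is contained in the union of the others.
\begin{enumerate}
\item Modulo trivial ones, its infinitesimal deformations form a space of dimension at most one.
\item Suppose that in each face the three centers are at distance less than $\frac\pi4$ from the radical center. Then all infinitesimal deformations are trivial. Consequently, the inversive distances of the edges are local coordinates for packings modulo equivalence.
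\end{enumerate}
\end{theorem}

The third theorem shows that small edges alone do not suffice in either result, and that the ambiguity found by Ma and Schlenker has no uniform bound.

\begin{theorem}[Non-rigid packings]\label{thm-examples}
All the packings below consist of pairwise disjoint disks.
\begin{enumerate}
\item For each $k\ge1$, some triangulation with $3k+3$ vertices has $k+1$ pairwise inequivalent packings with the same inversive distances.
\item For each $\varepsilon>0$, there is a packing with all edges shorter than $\varepsilon$ which has a nontrivial infinitesimal deformation. There are also two inequivalent packings with the same inversive distances and all edges shorter than $\varepsilon$.
\end{enumerate}
\end{theorem}

Our last result concerns hyperbolic background geometry. Let $(M,\T)$ be any closed triangulated surface and let $I\ge0$. Denote by $\Omega\subset\R^N_{>0}$ the set of radii for which the lengths
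\begin{equation}\label{hyp-length}
\cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j
\end{equation}
satisfy the strict triangle inequalities in every face. Ge and Jiang \cite[Section 5.1]{GJ2} asked whether $\Omega$ is nonempty, connected, or simply connected. For a single triangle this was known \cite{Guo,Xu}.

\begin{theorem}\label{thm-omega}
$\Omega$ is nonempty and contractible. Hence so is the set $K(\Omega)$ of admissible discrete curvatures.
\end{theorem}

We indicate where the tools come from. The link between infinitesimal rigidity and mixed volumes of the polar dual is due, for convex polyhedra, to Bobenko and Izmestiev \cite{BI,Iz}. What we add is the observation that the relevant mixed volume sees only the vertices, so that a non-convex packing can be replaced in it by a convex body (Lemma \ref{lem-vertices}). Part (1) of Theorem \ref{thm-local} is close in spirit to the signature theorem of Izmestiev and Schlenker \cite{IS} for polyhedra with vertices in convex position, which is proved by stellar moves. Theorem \ref{thm-global} combines the monotonicity of Guo and Luo with the stability estimate for M\"obius maps in \cite{BMS}. The examples are built from the twisted octahedron of Sch\"onhardt and Jessen, as is the example of \cite{MS}.

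These results do not classify the rigid packings of the sphere, and the constant $\varepsilon_0$ is not explicit.

The paper is organized as follows. Section \ref{sec-basic} collects basic properties of packings and mixed volumes. Theorems \ref{thm-local}, \ref{thm-global} and \ref{thm-examples} are proved in Sections \ref{sec-inf}, \ref{sec-global} and \ref{sec-examples} respectively. Section \ref{sec-omega} treats the space $\Omega$, and Section \ref{sec-questions} lists some questions.

\section{Basic properties of spherical packings}\label{sec-basic}

\subsection{The Lorentzian model}
Give $\R\times\R^3$ the form $\langle(t,p),(t',p')\rangle=p\cdot p'-tt'$, and represent $D_i$ by
\[
x_i=(t_i,p_i)=\Big(\cot r_i,\frac{c_i}{\sin r_i}\Big).
\]
Then $\langle x_i,x_i\rangle=1$ and $I_{ij}=-\langle x_i,x_j\rangle$, and the M\"obius group acts as $SO^+(1,3)$. An infinitesimal deformation is a family $\dot x_i=(\dot t_i,\dot p_i)$ with
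\begin{equation}\label{deformation}
\langle\dot x_i,x_j\rangle+\langle x_i,\dot x_j\rangle=0\qquad\text{if }i=j\text{ or }\{ij\}\in E .
\end{equation}
The $p_i$ positively span $\R^3$ and all $t_i$ are positive, so the $x_i$ span $\R^4$. Hence the trivial deformations form a space of dimension $6$, and they are exactly the families satisfying \eqref{deformation} for all pairs $i,j$.

The cones over the faces form a complete simplicial fan $\Sigma$. Conversely, suppose that vectors $p_i$ satisfy $\det(p_i,p_j,p_k)>0$ on every positively oriented face. Then the induced map of spheres is a branched covering. So the $p_i$ define a complete fan as soon as some interior point of a face is covered only once.

Let $\PL(\Sigma)$ be the space of continuous functions on $\R^3$ which are linear on each cone of $\Sigma$. We identify functions homogeneous of degree one with their restrictions to $\Sp$. Define $\omega\in\PL(\Sigma)$ by $\omega(p_i)=t_i$, that is,
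\[
\omega(c_i)=\cos r_i .
\]
The gradient of $\omega$ on the cone of a face points to the radical center of that face. In general $\omega$ is not convex.

\subsection{Mixed volumes}
Let $\mathcal D$ be the vector space of differences of support functions of convex bodies in $\R^3$. It contains $C^2(\Sp)$. It also contains $\PL(\Sigma)$: any of its elements becomes convex after adding a large multiple of $\sum|n\cdot x|$, where $n$ runs over the normals of the walls of $\Sigma$.

The mixed volume extends to a symmetric trilinear form $\MV$ on $\mathcal D$, which vanishes when one argument is linear. It is continuous in each support function, and positive on triples of bodies with interior. We use two classical facts \cite[Chapters 5 and 7]{Sch}.

\begin{enumerate}
\item[(M1)] (Alexandrov--Fenchel.) Let $k$ be a support function. If $\MV(k,\psi,\psi)>0$, then $\MV(k,\cdot,\cdot)$ is negative semidefinite on $\{\varphi\in\mathcal D:\MV(k,\varphi,\psi)=0\}$.
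\item[(M2)] Let $k$ be a smooth support function, let $g$ be the round metric, and put $A=\nabla^2k+kg\ge0$. Then for $\psi\in\mathcal D$,
\[
6\,\MV(k,\psi,\psi)=\int_{\Sp}\Big((\psi^2-|\nabla\psi|^2)\tr A+A(\nabla\psi,\nabla\psi)\Big).
\]
\end{enumerate}
The formula in (M2) is usually stated for smooth $\psi$, and extends to $\mathcal D$ by mollification. For the unit ball, whose support function we write as $\mathbf 1$, it gives
\begin{equation}\label{ball}
Q(\psi):=\MV(\mathbf 1,\psi,\psi)=\frac16\int_{\Sp}\big(2\psi^2-|\nabla\psi|^2\big).
\end{equation}

Let $w,\psi\in\PL(\Sigma)$. List the faces at a vertex $i$ in counterclockwise order, and let $a_m$ and $b_m$ be the gradients of $w$ and $\psi$ on the $m$-th cone. The differences $a_{m+1}-a_m$ and $b_{m+1}-b_m$ are normal to the common wall of the two cones, and so to $c_i$. We can therefore define a number $S_i(w,\psi)$ by
\begin{equation}\label{mixed-area}
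S_i(w,\psi)\,c_i=\frac12\sum_m b_m\times(a_{m+1}-a_m).
\end{equation}
It is the mixed signed area of the two closed polygons $(a_m)$ and $(b_m)$.

\begin{lemma}\label{lem-vertices}
For $h\in\mathcal D$ and $w,\psi\in\PL(\Sigma)$,
\[
\MV(h,w,\psi)=\frac13\sum_{i\in V}h(c_i)\,S_i(w,\psi).
\]
In particular, this number depends only on the values of $h$ at the centers.
\end{lemma}

\begin{proof}
Write $w$ and $\psi$ as differences of support functions of polytopes, and let $\Sigma'$ be a fan refining $\Sigma$ and the normal fans of these polytopes. For polytopes, the formula holds with the sum taken over the rays of $\Sigma'$, the mixed areas of the faces being given by \eqref{mixed-area}. By bilinearity, the same is true for $w$ and $\psi$.

At a ray of $\Sigma$, the subdivision only repeats some gradients, which does not change \eqref{mixed-area}. At any other ray, both polygons are degenerate and lie on parallel lines, so \eqref{mixed-area} vanishes.
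\end{proof}

\begin{lemma}\label{lem-kernel}
Let $h=k+\tau\mathbf 1$, where $\tau>0$ and $k$ is the support function of a body with interior. If $\varphi,\psi\in\mathcal D$ satisfy
\[
\MV(h,\psi,\psi)>0,\qquad \MV(h,\varphi,\psi)=0,\qquad \MV(h,\varphi,\varphi)=0,
\]
then $\varphi$ is linear.
\end{lemma}

\begin{proof}
By (M1) and the Cauchy--Schwarz inequality, $\varphi$ is orthogonal for $\MV(h,\cdot,\cdot)$ to the orthogonal complement of $\psi$. It is also orthogonal to $\psi$, hence to all of $\mathcal D$. In particular,
\[
\MV(k,\varphi,h)=\MV(\mathbf 1,\varphi,h)=0 .
\]
Since $\MV(k,h,h)$ and $\MV(\mathbf 1,h,h)$ are positive, (M1) gives $\MV(k,\varphi,\varphi)\le0$ and $\MV(\mathbf 1,\varphi,\varphi)\le0$. As $\MV(h,\varphi,\varphi)=0$, both are zero.

Now repeat the first argument with $(\mathbf 1,h)$ in place of $(h,\psi)$. It shows that $\varphi$ lies in the kernel of the form \eqref{ball}. So $\Delta\varphi+2\varphi=0$ weakly, and $\varphi$ is linear.
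\end{proof}

\section{Infinitesimal deformations}\label{sec-inf}

\subsection{Deformations and the mixed volume}
Put
\[
\mathcal K=\{w\in\PL(\Sigma):\ \MV(\omega,w,\psi)=0\text{ for all }\psi\in\PL(\Sigma)\}.
\]

\begin{lemma}\label{lem-deformation}
To an infinitesimal deformation associate the function $w\in\PL(\Sigma)$ with $w(p_i)=\dot t_i$. This induces an isomorphism from the space of infinitesimal deformations modulo trivial ones onto $\mathcal K$ modulo linear functions.
\end{lemma}

\begin{proof}
For a face $f$, let $a_f$ and $b_f$ be the gradients of $w$ and $\omega$ on its cone, and let $M_f$ be the matrix with $M_fp_i=\dot p_i$ for $i\in f$. The six equations \eqref{deformation} of the face say that $M_f+M_f^T=a_fb_f^T+b_fa_f^T$. Equivalently, there is a vector $\xi_f$ with
\[
M_fp=(b_f\cdot p)\,a_f+\xi_f\times p .
\]
So a deformation with given $w$ amounts to a choice of vectors $\xi_f$ for which these linear maps agree on common walls.

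Let $f,f'$ be adjacent faces. The vector $a_{f'}-a_f$ is normal to their wall, so for $p$ in the wall,
\[
\big((a_{f'}-a_f)\times b_f\big)\times p=-\omega(p)\,(a_{f'}-a_f).
\]
Hence the two maps agree on the wall if and only if
\[
\xi_{f'}-\xi_f=(a_{f'}-a_f)\times b_f .
\]
The sphere is simply connected, so these equations are solvable if and only if their right sides sum to zero around each vertex. By \eqref{mixed-area}, this means that $S_i(w,\omega)=0$ for all $i$. By Lemma \ref{lem-vertices}, it means that $w\in\mathcal K$.

The solution $(\xi_f)$ is unique up to a constant, which is an infinitesimal rotation. Infinitesimal boosts give exactly the linear functions $w$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-local}}
We first replace $\omega$ by a convex function. Each disk $D_i$ contains a point $y_i$ which lies in no other disk, and we may take $y_i$ in the interior of $D_i$. With $q_j=c_j/\cos r_j$, this reads
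\[
y_i\cdot q_i>1>y_i\cdot q_j\qquad(j\ne i).
\]
So the point $y_i/(y_i\cdot q_i)$ satisfies the $i$-th of the inequalities $y\cdot c_j\le\cos r_j$ with equality, and all the others strictly. Thus each of these inequalities defines a facet of the polytope that they cut out.

For small $\tau>0$, the same holds for the inequalities $y\cdot c_j\le\cos r_j-\tau$. Let $k$ be the support function of the polytope cut out by the latter, and put $h=k+\tau\mathbf 1$. Then $h(c_i)=\omega(c_i)$ for all $i$, and Lemma \ref{lem-vertices} gives
\begin{equation}\label{replace}
\MV(\omega,w,\psi)=\MV(h,w,\psi)\qquad\text{for }w,\psi\in\PL(\Sigma).
\end{equation}

(1) Let $w\in\mathcal K$. By \eqref{replace}, $\MV(h,w,w)=0$. If moreover $\MV(h,w,h)=0$, then Lemma \ref{lem-kernel} with $\psi=h$ shows that $w$ is linear. So the functional $w\mapsto\MV(h,w,h)$ is injective on $\mathcal K$ modulo linear functions. Lemma \ref{lem-deformation} gives the claim.

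(2) On a face with radical center $n$ we have $\omega(y)=\lambda\cos d(y,n)$ for some $\lambda>0$. The three vertices lie in the open cap of radius $\frac\pi4$ about $n$, and this cap is convex. So $d(y,n)<\frac\pi4$ on the whole face. Hence there is $m>0$ with $\omega^2-|\nabla\omega|^2\ge m$ almost everywhere.

Approximate $h$ uniformly by smooth support functions $h_\nu$. By (M2),
\[
6\,\MV(h_\nu,\omega,\omega)\ge m\int_{\Sp}(\Delta h_\nu+2h_\nu)=2m\int_{\Sp}h_\nu .
\]
In the limit we get $\MV(h,\omega,\omega)>0$. For $w\in\mathcal K$, \eqref{replace} gives $\MV(h,w,\omega)=\MV(h,w,w)=0$. So $w$ is linear by Lemma \ref{lem-kernel}, and all infinitesimal deformations are trivial.

Finally, packings form a manifold of dimension $3N$, and $|E|=3N-6$. The differential of the map to the inversive distances has a kernel of dimension $6$. So this map is a submersion, and its fibers are locally M\"obius orbits. \qed

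\section{Global rigidity of uniform packings}\label{sec-global}

\subsection{Two known results}
Given $I_{12},I_{23},I_{13}\ge0$ and $u\in\R^3$, put $\rho_i=e^{u_i}$ and $l_{ij}^2=\rho_i^2+\rho_j^2+2I_{ij}\rho_i\rho_j$. Let $\theta^E_i(u)$ be the angles of the Euclidean triangle with these sides, when it exists.

Guo \cite{Guo} proved that the matrix $(\partial\theta_i^E/\partial u_j)$ is symmetric and negative semidefinite, with kernel spanned by $(1,1,1)$. Luo \cite{Luo} proved that the angles, extended by $0$ and $\pi$ to degenerate triangles, form the gradient of a concave $C^1$ function on $\R^3$. We need the following consequence, in which $\osc$ denotes the maximum minus the minimum.

\begin{lemma}\label{lem-monotone}
If $(I,u)$ and $(I,u')$ lie in a fixed compact set of nondegenerate configurations, then, for a constant $c>0$ depending only on this set,
\[
\sum_{i=1}^3\big(\theta_i^E(u)-\theta_i^E(u')\big)(u_i'-u_i)\ge c\,\osc(u'-u)^2 .
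\]
\end{lemma}

\begin{proof}
By Luo's theorem, $\sum_i\theta^E_i\,(u'_i-u_i)$ is nonincreasing along the segment from $u$ to $u'$. A definite fraction of this segment, starting at $u$, lies in a slightly larger compact set of nondegenerate configurations. Apply Guo's theorem there.
\end{proof}

We also use the following estimate of Bernand-Mantel, Muratov and Simon \cite{BMS}; see \cite{Top} for a short proof.

\begin{lemma}\label{lem-stability}
There is an absolute constant $C$ such that for every $\Phi\in H^1(\Sp,\Sp)$ of degree one, some M\"obius transformation $\phi$ satisfies
\[
\int_{\Sp}|\nabla\Phi-\nabla\phi|^2\le C\Big(\int_{\Sp}|\nabla\Phi|^2-8\pi\Big).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm-global}}
Let $P$ and $P'$ be the two packings. The constants $c,C$ below depend only on $\delta$, and $\varepsilon$ is small in terms of $\delta$.

Since $I\ge0$, we have $r_i\le l_{ij}$. So all radii and edge lengths are comparable to $\varepsilon$, all face areas are comparable to $\varepsilon^2$, and the inversive distances and valences are bounded. For $w\in\R^V$, put
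\[
\|w\|^2=\varepsilon^2\sum_{i\in V}w_i^2 .
\]

Let $\phi$ be a M\"obius transformation, and let $(\alpha,\beta)\in\R\times\R^3$ be the first row of its Lorentz matrix, so that $\alpha^2-|\beta|^2=1$. The conformal factor of $\phi$ at $y$ is $(\alpha+\beta\cdot y)^{-1}$. Moreover, $\phi$ changes $t_i$ into
\begin{equation}\label{t-phi}
t_i^\phi=t_i\,(\alpha+\beta\cdot q_i),\qquad q_i=\frac{c_i}{\cos r_i}.
\end{equation}

\emph{Step 1: normalization.} Consider the function $\phi\mapsto\|t^\phi/t'-1\|$. At the identity it is at most $C$. The hemisphere $\beta\cdot y\ge0$ contains at least $c\varepsilon^{-2}$ centers, and $t_i^\phi/t'_i\ge c\alpha$ at each of them. So the function attains its minimum, at some $\phi$ with $\alpha\le C$.

Such a $\phi$ multiplies the radii by bounded factors, and the center of $\phi(D_i)$ is within $C\varepsilon^2$ of $\phi(c_i)$. So it changes each triangle by a similarity, up to a relative error $C\varepsilon$. The same holds along a path from the identity to $\phi$. Hence $\phi(P)$ is again a uniform packing, with other constants.

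Replace $P$ by $\phi(P)$, and put $w_i=\log(t_i/t_i')$. Then $|w_i|\le C$, and
\begin{equation}\label{minimal}
c\|w\|\le\|e^w-1\|\le\|t^\phi/t'-1\|\qquad\text{for every M\"obius transformation }\phi .
\end{equation}
We will show that $w=0$.

\emph{Step 2: the metric on a face.} Put $\rho_i=\varepsilon^{-1}\tan r_i$, so that $w_i=\log(\rho_i'/\rho_i)$. On a face $f$ we have $q_i\cdot q_j=1+\varepsilon^2G_{ij}$, where
\[
G_{ii}=\rho_i^2,\qquad G_{ij}=-I_{ij}\rho_i\rho_j .
\]
Parametrize $f$ by the standard simplex, through the radial projection of $y\mapsto\sum y_iq_i$. For a tangent vector $v$, which satisfies $\sum v_i=0$, the spherical metric is
\begin{equation}\label{metric}
g_y(v,v)=\frac{\varepsilon^2G(v,v)}{1+\varepsilon^2G(y,y)}-\frac{\varepsilon^4G(y,v)^2}{\big(1+\varepsilon^2G(y,y)\big)^2}.
\end{equation}
On tangent vectors, $G$ is the metric of the Euclidean triangle with radii $\rho_i$ and inversive distances $I_{ij}$.

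By uniformity, $(I,\rho)$ and $(I,\rho')$ lie in a fixed compact set of nondegenerate configurations. By \eqref{metric}, both $\varepsilon^{-2}g-G$ and the difference between the spherical angles $\theta_i$ and the Euclidean angles $\theta_i^E$ have the form $\varepsilon^2$ times a smooth function of $(\varepsilon^2,I,\rho,y)$. Put
\[
e_f=\osc_fw+\varepsilon^2\max_f|w| .
\]
For each vertex $i$ of $f$ we obtain
\begin{gather}
\big|(\theta_i-\theta_i^E)-(\theta_i'-\theta_i'^E)\big|\le C\varepsilon^2\max_f|w|,\label{angles}\\
|g'-e^{2w_i}g|\le Ce_f\,g.\label{metrics}
\end{gather}

\emph{Step 3: an energy estimate.} In both packings the spherical angles at each vertex sum to $2\pi$. Hence
\[
\sum_f\sum_{i\in f}(\theta_i-\theta_i')\,w_i=0 .
\]
By \eqref{angles} and Lemma \ref{lem-monotone},
\[
c\sum_f(\osc_fw)^2\le\sum_f\sum_{i\in f}(\theta_i^E-\theta_i'^E)\,w_i\le C\varepsilon^2\sum_f\max_fw^2 .
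\]
Therefore
\begin{equation}\label{energy}
\sum_fe_f^2\le C\|w\|^2 .
\end{equation}

\emph{Step 4: comparison with a M\"obius transformation.} Let $\Phi:\Sp\to\Sp$ be the homeomorphism which maps each face of $P$ to the corresponding face of $P'$, and is the identity in the coordinates $y$. By \eqref{metrics}, its singular values $\sigma_1,\sigma_2$ on $f$ are $e^{w_i}+O(e_f)$ for each $i\in f$. Since $\int\sigma_1\sigma_2=4\pi$, \eqref{energy} gives
\[
\int|\nabla\Phi|^2-8\pi=\int(\sigma_1-\sigma_2)^2\le C\varepsilon^2\sum_fe_f^2\le C\varepsilon^2\|w\|^2 .
\]
Let $\phi$ be given by Lemma \ref{lem-stability}, with first row $(\alpha,\beta)$. Comparing $|\nabla\Phi|$ with $|\nabla\phi|=\sqrt2\,(\alpha+\beta\cdot y)^{-1}$, we get
\begin{equation}\label{factor}
\sum_f\sum_{i\in f}\int_f\Big(e^{w_i}-\frac1{\alpha+\beta\cdot y}\Big)^2\le C\varepsilon^2\|w\|^2 .
\end{equation}

The right side is $O(\varepsilon^2)$, and $e^{w_i}\ge c$. When $|\beta|$ is large, $(\alpha+\beta\cdot y)^{-1}$ is small on most of the sphere. So $|\beta|\le C$. For bounded $\beta$, the $L^2$ norm of $(\alpha+\beta\cdot y)^{-1}-1$ is at least $c|\beta|$. Hence \eqref{factor} also gives $|\beta|\le C\|w\|$.

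On the faces at $i$ we have $|y-q_i|\le C\varepsilon$. By \eqref{t-phi} and \eqref{factor},
\[
\|t^\phi/t'-1\|=\big\|e^{w}(\alpha+\beta\cdot q)-1\big\|\le C\varepsilon\|w\|+C\varepsilon|\beta|\le C\varepsilon\|w\| .
\]
For small $\varepsilon$, this and \eqref{minimal} force $w=0$. So $P$ and $P'$ have the same radii, and hence the same edge lengths. They differ by a rotation. \qed

\section{Non-rigid packings}\label{sec-examples}

\subsection{Twisted bands}
Write $\R^3=\mathbb C\times\R$, and fix $\tau\in(0,\frac\pi3)$. Take three upper vectors $(e^{\mathrm i\varphi},z^+)$ and three lower vectors $(e^{\mathrm i(\varphi+\tau)},z^-)$, with $\varphi$ in a coset of $\frac{2\pi}3\mathbb Z$. Join the upper vector of longitude $\varphi$ to the lower vectors of longitudes $\varphi+\tau$ and $\varphi+\tau+\frac{2\pi}3$. Together with the two horizontal triangles, these edges bound a band of six faces, which we call a \emph{band of twist $\tau$}.

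Put $\lambda=2\cos(\tau+\frac\pi3)$, so that
\[
\sin(\tau+\tfrac{2\pi}3)-\sin\tau=\lambda\sin\tfrac{2\pi}3 .
\]
Up to the factor $\sin\frac{2\pi}3$, the determinants of the two kinds of faces of the band are
\begin{equation}\label{band}
z^+-\lambda z^-\qquad\text{and}\qquad\lambda z^+-z^- .
\end{equation}
Each face spans less than $\pi$ in longitude, so it misses the poles. We use the twists $\frac\pi{12}$ and $\frac\pi4$. For these, $\lambda=\lambda_0$ and $\lambda=-\lambda_0$ respectively, where $\lambda_0=2\cos\frac{5\pi}{12}\in(\frac12,1)$.

\subsection{Proof of Theorem \ref{thm-examples}(1)}
Consider the disks
\[
x(s,\varphi)=\big(\cosh s,\ \sqrt2\,e^{\mathrm i\varphi},\ \sinh s\big).
\]
Their radii are less than $\frac\pi2$, and their inversive distances are
\begin{equation}\label{tower-I}
\cosh(s-s')-2\cos(\varphi-\varphi').
\end{equation}
Place three equally spaced disks at each of $k+1$ levels $s_0<\dots<s_k$. Join consecutive levels by twisted bands, and close the two ends by triangles. The \emph{height} of a band is the difference of its two levels. We allow two types of bands:
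\begin{align*}
\text{type A:}&\quad\text{twist }\tfrac\pi{12},\ \text{height }H,&&\cosh H=5;\\
\text{type B:}&\quad\text{twist }\tfrac\pi4,\ \text{height }H',&&\cosh H'=5-2\cos\tfrac\pi{12}+2\cos\tfrac\pi4 .
\end{align*}
Note that $4<\cosh H'<5$. We have
\[
\cos\tau-\cos(\tau+\tfrac{2\pi}3)=\sqrt3\,\sin(\tau+\tfrac\pi3),
\]
and this takes the same value at the two twists. So by \eqref{tower-I}, the two types have the same inversive distances on all edges. Any two of the disks have inversive distance at least $2$, so they are disjoint.

Let $P_0$ have all bands of type A, with the first band symmetric about $s=0$. For $1\le j\le k$, let $P_j$ have its $j$-th band of type B and symmetric about $s=0$, and all other bands of type A.

We check that these are packings. In the symmetric band $z^+=-z^->0$, so both numbers \eqref{band} are positive multiples of $1+\lambda>0$. In a band of type A above it,
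\[
0<z^-/z^+<e^{-H}<\lambda_0<1,
\]
so both are again positive. The bands below are treated in the same way. The two end triangles are positively oriented, since $s_0<0<s_k$. The north pole is covered only by the top triangle. So each $P_j$ is a packing.

By \eqref{tower-I}, the nine inversive distances between two consecutive levels sum to nine times the hyperbolic cosine of the height. This sum is M\"obius invariant and detects the type of the band. Hence $P_0,\dots,P_k$ are pairwise inequivalent. \qed

\subsection{Proof of Theorem \ref{thm-examples}(2)}
For $\tau\in[\frac\pi{12},\frac\pi4]$, let $\Sigma_\tau$ be the octahedral fan given by one band of twist $\tau$ with $z^\pm=\pm1$. We study the form $Q$ of \eqref{ball}.

\emph{Step 1: $Q$ takes a positive value on $\PL(\Sigma_{\pi/12})$, and is negative definite on $\PL(\Sigma_{\pi/4})$ modulo linear functions.}

Let $\psi_\tau\in\PL(\Sigma_\tau)$ equal $1$ at the six vectors. Consider the upper vector of longitude $0$. The gradients of $\psi_\tau$ on the four cones around it have horizontal parts
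\[
0,\quad\beta e^{-\mathrm i\pi/3},\quad\beta e^{\mathrm i(\tau+\pi/3)},\quad\beta e^{\mathrm i\pi/3},\qquad\text{where }\beta=\frac4{1+\lambda}.
\]
This quadrilateral has signed area $\frac12\beta^2\lambda\sin\frac{2\pi}3$. The six vertices are permuted transitively by rotations, so by Lemma \ref{lem-vertices}, $Q(\psi_\tau)$ has the sign of $\lambda$.

Modulo linear functions, $\PL(\Sigma_\tau)$ is the $Q$-orthogonal sum of the line spanned by $\psi_\tau$ and a plane on which the rotation of order three has no fixed vector. This plane is represented by functions of mean zero. On such functions $Q\le0$, with equality only for linear ones. This proves the claim.

\emph{Step 2: $\Sigma_{\pi/4}$ has arbitrarily fine subdivisions $\Sigma'$ such that $Q$ is negative definite on $\PL(\Sigma')$ modulo linear functions.}

Divide each edge of $\Sigma_{\pi/4}$ into short arcs by points $y_0,\dots,y_{2m}$. Choose one adjacent face, and move the points of odd index a distance $\eta$ into it. The triangles $y_{j-1}y_jy_{j+1}$, $0<j<2m$, then form a thin strip along the edge. Triangulate the rest of each face finely, in a way which does not depend on $\eta$ and stays nondegenerate as $\eta\to0$. Each vertex belongs to one of these nondegenerate triangles.

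Suppose that the claim fails for a sequence $\eta\to0$. Then there are piecewise linear functions $\psi_\eta$ of unit $L^2$ norm, orthogonal to the linear functions, with $Q(\psi_\eta)\ge0$. They are bounded in $H^1$, and their values at the vertices are bounded. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a non-linear function $\psi$ with $Q(\psi)\ge0$. We may assume that the values at the vertices converge too.

A thin triangle $y_{j-1}y_jy_{j+1}$ has width and area comparable to $\eta$, and bounded Dirichlet energy. So the value at $y_j$ is within $O(\sqrt\eta)$ of the linear interpolation of the values at $y_{j\pm1}$. Hence $\psi$ is linear along each edge of $\Sigma_{\pi/4}$.

Write $\psi=\psi'+\psi''$, where $\psi'\in\PL(\Sigma_{\pi/4})$ and $\psi''$ vanishes on the edges. Linear functions satisfy $\Delta\psi'+2\psi'=0$, so $Q(\psi)=Q(\psi')+Q(\psi'')$. Each face lies in an open hemisphere, so its first Dirichlet eigenvalue exceeds $2$. Thus $Q(\psi'')<0$ unless $\psi''=0$. With Step 1 we get $Q(\psi)<0$, a contradiction.

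\emph{Step 3: the examples.} Transport $\Sigma'$ to a subdivision $\Sigma'_\tau$ of $\Sigma_\tau$ by the map which is linear on each cone of the octahedral fan. These maps are uniformly Lipschitz on the sphere, so all the $\Sigma'_\tau$ can be made as fine as we wish.

On $\PL(\Sigma'_\tau)$ modulo linear functions, $Q$ is negative definite for $\tau=\frac\pi4$ and takes a positive value for $\tau=\frac\pi{12}$. So it is degenerate for some $\tau$. Place disjoint disks of equal radius $r$ at the vertices of this $\Sigma'_\tau$. By Lemma \ref{lem-vertices},
\[
\MV(\omega,\psi,\psi)=\cos r\cdot Q(\psi)\qquad\text{on }\PL(\Sigma'_\tau).
\]
By Lemma \ref{lem-deformation}, this packing has a nontrivial infinitesimal deformation $\dot x$.

We finish with the classical averaging trick. Put $x_i^\pm=x_i\pm s\dot x_i$ for small $s>0$. For all $i,j$,
\[
\langle x_i^+,x_j^+\rangle-\langle x_i^-,x_j^-\rangle=2s\big(\langle\dot x_i,x_j\rangle+\langle x_i,\dot x_j\rangle\big).
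\]
This vanishes when $i=j$ and on the edges, but not for all pairs. So after normalization to unit vectors, $x^+$ and $x^-$ are inequivalent packings with the same inversive distances. They are close to $x$, so they are fine and their disks are disjoint. \qed

\section{The space $\Omega$ in hyperbolic background geometry}\label{sec-omega}

\begin{proof}[Proof of Theorem \ref{thm-omega}]
We use the coordinates $\kappa_i=\coth r_i\in(1,\infty)$. Fix a face $\{ijk\}$, and write
\[
p=I_{ij},\qquad q=I_{ik},\qquad s=I_{jk},\qquad\Delta=p^2+q^2+s^2+2pqs-1 .
\]
By \eqref{hyp-length}, $l_{ij}+l_{ik}-l_{jk}$ is strictly increasing in $r_i$. It goes from $r_j+r_k-l_{jk}$ to $+\infty$. If $s\le1$, it is therefore always positive. If $s>1$, it is positive exactly when $\kappa_i$ is less than a threshold, which we now compute.

The determinant of the matrix $(\cosh l_{ab})_{a,b\in\{i,j,k\}}$, with $l_{aa}=0$, vanishes when a triangle inequality is an equality, and is negative when one is reversed. After division by $\prod_a\sinh^2r_a$ it equals
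\begin{multline*}
(1-s^2)\kappa_i^2+(1-q^2)\kappa_j^2+(1-p^2)\kappa_k^2\\
+2(p+qs)\kappa_i\kappa_j+2(q+ps)\kappa_i\kappa_k+2(s+pq)\kappa_j\kappa_k+\Delta .
\end{multline*}
So the threshold is the larger root of this quadratic polynomial in $\kappa_i$, namely
\[
f(\kappa_j,\kappa_k)=\frac{(p+qs)\kappa_j+(q+ps)\kappa_k+\sqrt{\Delta\,(\kappa_j^2+\kappa_k^2+2s\kappa_j\kappa_k+s^2-1)}}{s^2-1}.
\]
Thus $\Omega$ is defined by finitely many inequalities $\kappa_i<f(\kappa_j,\kappa_k)$. Each $f$ has three properties on $\R^2_{\ge0}$:
\begin{itemize}
\item it is nondecreasing in each variable;
\item $f(t\kappa_j,t\kappa_k)\ge tf(\kappa_j,\kappa_k)$ for $0\le t\le1$;
\item $f(1,1)\ge\sqrt{(s+1)/(s-1)}>1$, because $\Delta\ge s^2-1$.
\end{itemize}

Choose $c>1$ smaller than all the numbers $f(1,1)$. Then the cube $(1,c]^N$ lies in $\Omega$. For $\kappa\in\Omega$ and $t\in[0,1]$, define
\[
\kappa_i^t=\max\big\{t\kappa_i,\ \min\{\kappa_i,c\}\big\}>1 .
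\]
If $\kappa_i^t\le c$, then $\kappa_i^t<f(1,1)\le f(\kappa_j^t,\kappa_k^t)$. Otherwise,
\[
\kappa_i^t=t\kappa_i<tf(\kappa_j,\kappa_k)\le f(t\kappa_j,t\kappa_k)\le f(\kappa_j^t,\kappa_k^t).
\]
So $\kappa^t\in\Omega$. As $t$ goes from $1$ to $0$, this is a deformation retraction of $\Omega$ onto the cube. Hence $\Omega$ is nonempty and contractible.

The curvature map is continuous, and injective on $\Omega$ by \cite{Luo}. By invariance of domain, it is a homeomorphism onto $K(\Omega)$.
\end{proof}

\section{Some questions}\label{sec-questions}

\subsection{Global rigidity with an absolute constant}
Theorem \ref{thm-global} uses uniformity, while Theorem \ref{thm-local}(2) needs only a bound on the distances to the radical centers. Are two packings with the same inversive distances equivalent whenever both satisfy the hypotheses of Theorem \ref{thm-local}(2)? We have not been able to decide this.

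\subsection{The number of packings}
By Theorem \ref{thm-local}(1), packings by disjoint disks with fixed inversive distances lie locally, modulo equivalence, on a smooth curve. Can they form a continuous family? If not, is their number $O(N)$? By Theorem \ref{thm-examples}(1), such a bound would be optimal.

\end{document}
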